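\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumptions}[section]

\begin{document}

\title{Clustering properties of disordered\\ quantum ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
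\maketitle

\begin{abstract}
We prove that disorder forces ground-state correlations to decay in every
short-range quantum lattice system. If a local observable $B$ enters the
Hamiltonian with a random coupling constant whose concentration function is
$Q$, then
\[
 \bbE\Bigl(\sup_A\,|\la AB\ra-\la A\ra\la B\ra|^2\Bigr)
 \le C\,Q(v/r)+C\,\e^{-ar}.
\]
Here $A$ ranges over all observables of norm at most one supported at distance
at least $r$ from $B$, and $v$ is a Lieb--Robinson velocity. The bound is
uniform in the volume. It requires no spectral gap and no restriction on the
dimension, the signs of the interactions or the strength of the disorder. Its
order is optimal for every bounded distribution of the coupling. For
distributions with a bounded density we show, in addition, that correlations
are square summable, and we obtain a bound at low temperature. We apply the
theorems to spins in random fields, to interacting fermions in a random
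potential and to generic perturbations of infinite spin systems.
\end{abstract}

\noindent Key-Words: Disordered quantum spin systems, ground states, decay of
correlations, gapless systems, static susceptibility, Lieb--Robinson bounds.

\section{Introduction}

Locality of a Hamiltonian does not by itself limit the range of correlations
in its ground state. A finite antiferromagnet can have a unique ground state
with long-range order \cite{KLS}, critical chains have slowly decaying
correlations, and in the rainbow chain each spin is almost maximally entangled
with its mirror image \cite{VRL}. Such examples rely on a symmetry or on finely
chosen couplings. Since real materials contain impurities, one would like to
know whether long-range quantum correlations can survive a small random change
of the couplings.

The basic general result is the exponential clustering theorem
\cite{H1,HK,NS}, which assumes a spectral gap above the ground state. This
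assumption is ill suited to disorder: rare regions close the gap in natural
ensembles of random local Hamiltonians \cite{Mo}. Without a gap, decay has been
established for particular models, among them the $XY$ chain in a random field
\cite{KP} and the Ising model in a strong random transverse field \cite{CKP}.
It also follows from localization properties of the whole spectrum
\cite{HSS}. For strongly disordered interacting chains, such properties have
been derived from an assumption on level spacings \cite{Im,Bor}, or for
heavy-tailed distributions of weak bonds \cite{Bor}.

A second line of work uses the convexity of the free energy in the random
couplings. It includes the rounding theorem of Aizenman and Wehr \cite{AW},
its quantum version in low dimensions \cite{AGL}, and the fluctuation bounds of
Chatterjee \cite{Ch} and Itoi \cite{It}. These results concern averages over
the volume. To our knowledge, it has remained open whether the connected
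correlation
\[
 \la A;B\ra:=\Re\la AB\ra-\la A\ra\la B\ra
\]
of two distant observables must be small in the ground state of a general,
weakly disordered system, and if so at what rate.

We answer both questions when one of the two observables couples to the
disorder. If its coupling constant has a density bounded by $1/\lambda$, its
mean square correlation with \emph{everything} beyond distance $r$ is at most
of order $1/(\lambda r)$. For a general distribution the rate is the
concentration function at scale $1/r$ (Theorem~\ref{thm:decay}), and this
cannot be improved (Proposition~\ref{prop:sharp}). For bounded densities we
also obtain a summability statement (Theorem~\ref{thm:sum}), which for spins
in a random field reads
\begin{equation}\label{intro}
 \sum_y\bbE\bigl(\la\sigma_x;\sigma_y\ra^2\bigr)\le C/\lambda
\end{equation}
in any dimension. Theorem~\ref{thm:temp} treats low positive temperatures.
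These are bounds on correlations; we do not prove an area law for the
entanglement entropy.

The proofs replace the spectral gap by a bound on the weight of the low-energy
excitations that the observable $B$ creates. If this weight is large, the
ground-state energy bends sharply as a function of the coupling of $B$. A
concave Lipschitz function can do so only on a small set. The resulting
estimate is a many-body relative of spectral averaging and of the Wegner
estimate \cite{We,CHK}, and a quantum relative of the isolation lemma
\cite{MVV}. We turn it into spatial decay by two known devices. The first is
Hastings' filtering in time, combined with the Lieb--Robinson bound
\cite{LR,H1}. The second is the Schwarz inequality between a susceptibility and
a double commutator, as used in \cite{KLS,PS}.

Section~2 contains the hypotheses and the theorems, and Section~3 works out
three examples. The second of them shows that exponential decay is false in
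general, even with independent disorder at all sites. The theorems are proved
in Section~4. The chain which shows optimality is constructed in the Appendix.

\section{Main results}

Let $\Lambda$ be a finite set with an integer-valued metric, for instance a
subset of $\bbZ^d$ or of any connected graph. Each site carries a
finite-dimensional Hilbert space, and $\cA_Y$ denotes the algebra of operators
supported in $Y\subset\Lambda$. Lattice fermions are included if $\cA_Y$ is
taken to be the even part of the fermion algebra over $Y$. We consider a random
self-adjoint operator $H\in\cA_\Lambda$, and write $\bbP$ and $\bbE$ for
probability and expectation.

\begin{ass}\label{ass}\leavevmode
\begin{itemize}
\item[i)] $H=\sum_{Z\subset\Lambda}h_Z$ with self-adjoint $h_Z\in\cA_Z$.
\item[ii)] There are non-random constants $a,J>0$ such that, almost surely,
\begin{equation}\label{short}
 \max_{x\in\Lambda}\,\sum_{Z\ni x}|Z|\,\|h_Z\|\,\e^{a\diam Z}\le J .
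\end{equation}
\end{itemize}
We put $v:=4J/a$.
\end{ass}

Throughout, $B\in\cA_X$ is a non-random self-adjoint operator with
$\|B\|\le1$. We say that $B$ is \emph{disordered} if it has the following
property.

\medskip\noindent\textbf{Disorder Assumption 1}
\begin{itemize}
\item[(D1)] $H=H'+gB$, where $H'$ is a random self-adjoint operator and $g$ is
a real random variable. Almost surely, the conditional distribution of $g$
given $H'$ assigns mass at most $Q(\delta)$ to every closed interval of length
$\delta>0$. The function $Q$ is non-random.
\end{itemize}

\noindent Our stronger conclusions need a conditional density bounded by
$1/\lambda$.

\medskip\noindent\textbf{Disorder Assumption 2}
\begin{itemize}
\item[(D2)] (D1) holds with $Q(\delta)=\delta/\lambda$ for some $\lambda>0$.
\end{itemize}

\begin{rem}
Both conditions concern a single coupling constant. The other terms of $H$ may
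be deterministic or random, and need not be independent or translation
invariant. If $g$ is independent of $H'$, the best choice of $Q$ is the
concentration function $Q_g(\delta):=\sup_s\bbP\{s\le g\le s+\delta\}$.
\end{rem}

\begin{defi}
A \emph{ground state} is a state $\la\,\cdot\,\ra=\la\Omega,\cdot\,\Omega\ra$,
where $\Omega$ is a measurably chosen unit vector in the lowest eigenspace of
$H$. This eigenspace may be degenerate. In any state, the correlation of $B$
with a region $Y$ is
\[
 \Gamma_B(Y):=\sup\bigl\{|\la A;B\ra| : A=A^*\in\cA_Y,\ \|A\|\le1\bigr\}.
\]
For integers $r\ge1$ we write
$\Gamma_B(r):=\Gamma_B(\{y\in\Lambda:\dist(y,X)\ge r\})$.
\end{defi}

The observable $A$ in this supremum may have arbitrarily large support and may
depend on the disorder. In the three theorems, $C$ denotes an absolute
constant.

\begin{thm}[Decay of correlations]\label{thm:decay}
Let $H$ satisfy Assumptions~\ref{ass}, and fix a ground state. For every $B$
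satisfying {\rm(D1)} there are numbers
\[
 0\le\eps_B(r)\le C\,Q(v/r),\qquad r=1,2,\dots,
\]
such that
\begin{equation}\label{pointset}
 \bbE\bigl(\Gamma_B(r)^2\bigr)\le\eps_B(r)+2|X|^2\e^{-ar}.
\end{equation}
If $B'$ is a second disordered observable, supported at distance at least $r$
from $X$, then
\begin{equation}\label{pair}
 \bbE\,|\la B';B\ra|\le\eps_B(r)+\eps_{B'}(r)+|X|\,\e^{-ar/2}.
\end{equation}
Under {\rm(D2)} one has, in addition,
\begin{equation}\label{radii}
 \sum_{r\ge1}\eps_B(r)\le Cv/\lambda .
\end{equation}
\end{thm}

\begin{rem}
For every distribution of $g$ on $[-1,1]$ and every odd $r\ge3$,
Proposition~\ref{prop:sharp} gives a nearest-neighbor chain with a unique
ground state and
\[
 \bbE\bigl(\Gamma_B(r)^2\bigr)\ge10^{-4}\,Q_g(1/r).
\]
Thus \eqref{pointset} has the optimal order. In particular, a bounded
distribution forces correlations to decay, uniformly over short-range
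Hamiltonians, if and only if it has no atoms.
\end{rem}

The second theorem does not refer to the metric. In high dimensions it gives
much faster decay at a typical site than Theorem~\ref{thm:decay} does.

\begin{thm}[Square summability]\label{thm:sum}
Let $H$ satisfy Assumptions~\ref{ass} and let $B$ satisfy {\rm(D2)}. Then, for
any ground state and any family of non-empty, pairwise disjoint sets
$Y_i\subset\Lambda$,
\begin{equation}\label{ell2}
 \sum_i\frac{\bbE\bigl(\Gamma_B(Y_i)^2\bigr)}{|Y_i|}\le\frac{14J}{\lambda}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:long}
Here \eqref{short} is needed only with $a=0$. Moreover, let $A_i\in\cA_{Y_i}$
be given self-adjoint operators of norm at most one. The bound \eqref{ell2},
with $\la A_i;B\ra$ in place of $\Gamma_B(Y_i)$, remains true if $H$ contains
an additional term of arbitrary size and range that commutes with all $A_i$.
Both statements are part of Lemma~\ref{lem:bessel}.
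\end{rem}

At positive temperature a Gibbs state may be a mixture of distinct phases. The
last theorem limits the effect of such mixtures.

\begin{thm}[Low temperatures]\label{thm:temp}
Let $H$ satisfy Assumptions~\ref{ass} and let $B$ satisfy {\rm(D2)}. In the
Gibbs state $\e^{-H/\theta}/\Tr\e^{-H/\theta}$ at temperature $\theta>0$,
\[
 \bbE\bigl(\Gamma_B(r)^2\bigr)
 \le\frac C\lambda\Bigl(\theta+\frac vr\Bigr)+2|X|^2\e^{-ar}.
\]
\end{thm}

\section{Applications}

In this section $\Lambda\subset\bbZ^d$ carries the maximum distance. Constants
denoted by $c$ depend only on $a$ and $J$.

\medskip\noindent
\textbf{Example 1: Spin systems in a random field}

Let $H_0$ be any non-random spin-$\frac12$ Hamiltonian satisfying
Assumptions~\ref{ass}, and let
\[
 H=H_0+\sum_{x\in\Lambda}\sum_{\alpha=1}^3g_x^\alpha\sigma_x^\alpha ,
\]
where the $g_x^\alpha$ are independent and uniformly distributed on
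$[-\lambda/2,\lambda/2]$, with $0<\lambda\le1$. The fields increase $J$ by at
most $3/2$, and every Pauli matrix satisfies (D2). Hence, in the ground state,
\[
 \sum_y\bbE\bigl(\la\sigma_x^\alpha;\sigma_y^\beta\ra^2\bigr)
 \le\frac{14J}\lambda,\qquad
 \bbE\,|\la\sigma_x^\alpha;\sigma_y^\beta\ra|\le\frac c{\lambda|x-y|}
 \quad(x\ne y).
\]
This proves \eqref{intro}.

The first bound excludes macroscopic superpositions. The operator norm of the
covariance matrix $(\la\sigma_x^\alpha;\sigma_y^\beta\ra)$ is at most its
Hilbert--Schmidt norm. For $M_f=\sum f_x^\alpha\sigma_x^\alpha$ with real
coefficients we therefore get
\[
 \bbE\Bigl(\max_{\|f\|_\infty\le1}\la M_f;M_f\ra\Bigr)
 \le c\,\lambda^{-1/2}|\Lambda|^{3/2}.
\]
Without disorder the left-hand side can be of order $|\Lambda|^2$. For $d=1$,
summing \eqref{pair} with the help of \eqref{radii} gives
$\sum_{x,y}\bbE|\la\sigma_x^\alpha;\sigma_y^\beta\ra|\le c|\Lambda|/\lambda$.
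In a chain the fluctuations are thus at most of normal size, even if $H_0$ is
critical.

We also obtain an area law for the correlations carried by individual spins.
Let $\Lambda=\{1,\dots,N\}^d$ with $N\ge2$, and let
$Y_k=\{y\in\Lambda:y_1>k\}$ for $1\le k<N$. In terms of the reduced density
matrices of the ground state, put
\[
 I_k:=\sum_{x\notin Y_k}
 \bigl\|\rho_{\{x\}\cup Y_k}-\rho_x\otimes\rho_{Y_k}\bigr\|_1^2 .
\]
A self-adjoint contraction on $\{x\}\cup Y_k$ has the form
$A_0+\sum_\alpha\sigma_x^\alpha A_\alpha$, with self-adjoint contractions
$A_0,\dots,A_3\in\cA_{Y_k}$. The trace norm above is therefore at most
$\sum_\alpha\Gamma_{\sigma_x^\alpha}(k+1-x_1)$. From \eqref{pointset} and
\eqref{radii} we conclude that
\[
 \bbE(I_k)\le\frac c\lambda\,N^{d-1}\log N,\qquad
 \frac1{N-1}\sum_{k=1}^{N-1}\bbE(I_k)\le\frac c\lambda\,N^{d-1}.
\]
For the unperturbed rainbow chain \cite{VRL}, both $I_{N/2}$ and the average
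over $k$ are proportional to the volume.

\medskip\noindent
\textbf{Example 2: Interacting fermions in a random potential}

Consider
\[
 H=\sum_{|x-y|=1}t_{xy}c_x^*c_y+\sum_x(g_x-E_F)\,n_x+W,
 \qquad n_x=c_x^*c_x,
\]
with bounded Hermitian hopping amplitudes $t_{xy}$, with independent $g_x$ as
in Example~1, and with an arbitrary non-random real function $W$ of the
occupation numbers. Magnetic fields and unscreened Coulomb forces are allowed.
By Remark~\ref{rem:long},
\[
 \sum_y\bbE\bigl(\la n_x;n_y\ra^2\bigr)\le14J/\lambda ,
\]
where $J$ depends on the hopping alone. If $W$ is of short range, we also have
$\bbE|\la n_x;n_y\ra|\le c/(\lambda|x-y|)$, uniformly for $E_F$ in bounded
sets.

The last bound cannot be replaced by an exponential one. Take $d=2$, $W=0$ and
periodic magnetic hopping with a gap of non-zero Chern number, and let
$\lambda$ be so small that this gap stays open. For $x\ne y$ one has
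$\la n_x;n_y\ra=-|P_\Lambda(x,y)|^2$, where $P_\Lambda$ is the Fermi
projection. For fixed $E_F$, it converges strongly, almost surely, to the
Fermi projection $P$ on $\bbZ^2$. Suppose that
$\bbE|\la n_x;n_y\ra|=O(|x-y|^{-p})$ with $p>4$, uniformly in $\Lambda$ and
$E_F$. Since the integrated density of states is continuous, dominated
convergence would make $E_F\mapsto P$ continuous for the norm
\[
 \Bigl(\sum_y(1+|y|^2)\,\bbE|P(0,y)|^2\Bigr)^{1/2}.
\]
On covariant projections for which this norm is finite, the Chern character is
integer valued and continuous \cite{BES}. It would then be independent of
$E_F$, which is impossible because it vanishes below the spectrum.

\medskip\noindent
\textbf{Example 3: Generic perturbations in infinite volume}

Start from any spin-$\frac12$ interaction on $\bbZ^d$ that satisfies
\eqref{short}, and add $\sum_S\lambda_Sg_SS$. Here $S$ runs through all
non-trivial finite tensor products of Pauli matrices, and the $g_S$ are
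independent and uniform on $[-\frac12,\frac12]$. The numbers $\lambda_S>0$ may
decrease as fast as one likes; we only require \eqref{short} for the sum. (See
\cite{RS} for a general study of infinite disordered spin systems.) Choose a
ground state in each cube $\Lambda_n=\{-n,\dots,n\}^d$.

We claim that, almost surely, a subsequence converges to an infinite-volume
ground state in which, for \emph{every} local self-adjoint $B$ and every
finite set $Y$,
\begin{equation}\label{infinite}
 \sum_{y\in\bbZ^d}\Gamma_B(Y+y)^2<\infty,\qquad \Gamma_B(r)=o(r^{-1/2}).
\end{equation}
Indeed, the translates of $Y$ split into finitely many families of disjoint
sets. By Theorems~\ref{thm:decay} and \ref{thm:sum}, the variables
\[
 Z_n(S,Y):=\sum_y\Gamma_S\bigl((Y+y)\cap\Lambda_n\bigr)^2
 +\sum_{r\ge1}\Gamma_S(r)^2,
\]
computed in $\Lambda_n$, have expectations bounded in $n$. We set them equal
to zero if $S$ is not supported in $\Lambda_n$. Choose positive weights
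$\gamma_{S,Y}$ such that $Z_n=\sum\gamma_{S,Y}Z_n(S,Y)$ has bounded
expectation. By Fatou's lemma, $Z_n$ is almost surely bounded along a
subsequence, on which we may assume that the states converge. The functionals
$\Gamma_S$ are lower semicontinuous, so both series are finite in the limit.
As $\Gamma_S(r)$ is non-increasing, \eqref{infinite} follows for $B=S$. It
extends to all local $B$ because $\Gamma_B$ is a seminorm in $B$.

\section{Proof of the main results}

Lemma~\ref{lem:trial} bounds the low-energy weight of $B$ by a second
difference of the ground-state energy, and Lemma~\ref{lem:average} averages
this bound. The other two lemmas are deterministic. Lemma~\ref{lem:bessel}
leads to Theorem~\ref{thm:sum}, and Lemma~\ref{lem:filter} to
Theorems~\ref{thm:decay} and \ref{thm:temp}.

We write $\tilde A:=A-\la A\ra$. Let $E(s)$ be the lowest eigenvalue of
$H'+sB$. For a ground state $\Omega$ of $H=H'+gB$, put
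\[
 L:=H-E(g)\ge0,\qquad b:=\tilde B\Omega,
\]
and let $\mu$ be the spectral measure of $L$ in the vector $b$. Its total mass
is $\|b\|^2\le1$. For $\delta>0$ we define
\[
 u_\delta:=\int\frac{\delta}{\omega+\delta}\,\mu(d\omega),\qquad
 \chi:=\int\frac{\mu(d\omega)}{\omega}\in[0,\infty].
\]
Up to a factor of two, $\chi$ is the static susceptibility of $B$. It is
infinite if $\mu$ has an atom at zero.

\begin{lem}\label{lem:trial}
For every ground state and every $\delta>0$,
\begin{equation}\label{second}
 2E(g)-E(g+\delta)-E(g-\delta)\ge\tfrac35\,\delta\,u_\delta .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi:=\delta(L+\delta)^{-1}b$. Since $L\Omega=0$ and $b\perp\Omega$,
we have $\varphi\perp\Omega$. The spectral theorem gives
\[
 \la b,\varphi\ra=u_\delta,\qquad
 \|\varphi\|^2\le u_\delta\le1,\qquad
 \la\varphi,L\varphi\ra\le\delta u_\delta .
\]
The trial vectors $\psi_\pm:=\Omega\mp\varphi/3$ satisfy
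$1\le\|\psi_\pm\|^2\le10/9$. Using $\|\tilde B\|\le2$, we find
\begin{align*}
 \la\psi_\pm,(L\pm\delta\tilde B)\psi_\pm\ra
 &=\tfrac19\la\varphi,L\varphi\ra-\tfrac23\delta u_\delta
   \pm\tfrac19\delta\la\varphi,\tilde B\varphi\ra\\
 &\le\bigl(\tfrac19-\tfrac23+\tfrac29\bigr)\delta u_\delta
 =-\tfrac13\delta u_\delta .
\end{align*}
The lowest eigenvalue of $L\pm\delta\tilde B$ is
$E(g\pm\delta)-E(g)\mp\delta\la B\ra$. By the variational principle it is at
most $-\frac3{10}\delta u_\delta$. Adding the inequalities for the two signs
gives \eqref{second}.
\end{proof}

\begin{lem}\label{lem:average}
Under {\rm(D1)} one has $\bbE(u_\delta)\le7Q(\delta)$ for all $\delta>0$.
Under {\rm(D2)} one has $\bbE(\chi)\le7/\lambda$. Assumptions~\ref{ass} are
not needed for these bounds.
\end{lem}

\begin{proof}
The function $E$ is an infimum of affine functions with slopes in $[-1,1]$.
Hence $\nu:=-E''$, taken in the sense of distributions, is a positive measure
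of total mass at most $2$. It depends on $H'$ but not on $g$. The left-hand
side of \eqref{second} equals
\[
 \int\bigl(\delta-|s-g|\bigr)_+\,\nu(ds)
 \le\delta\,\nu\bigl([g-\delta,g+\delta]\bigr).
\]
An interval of length $2\delta$ has conditional probability at most
$2Q(\delta)$. By Fubini's theorem,
\[
 \bbE(u_\delta\mid H')
 \le\frac53\int\bbP\{|g-s|\le\delta\mid H'\}\,\nu(ds)
 \le\frac{20}3\,Q(\delta).
\]
This proves the first claim. The second follows by monotone convergence, since
$u_\delta/\delta$ increases to $\chi$ as $\delta\downarrow0$.
\end{proof}

\begin{lem}\label{lem:bessel}
Let the sets $Y_i$ be non-empty and pairwise disjoint, and let
$A_i\in\cA_{Y_i}$ be self-adjoint with $\|A_i\|\le1$. Suppose that
$H=\sum_Zh_Z+W$, where the $h_Z\in\cA_Z$ satisfy \eqref{short} with $a=0$ and
$W$ commutes with all $A_i$. Then, in every ground state,
\[
 \sum_i\frac{\la A_i;B\ra^2}{|Y_i|}\le2J\chi .
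\]
\end{lem}

\begin{proof}
We may assume that $\chi<\infty$, so that $b$ is orthogonal to the kernel of
$L$. For real numbers $f_i$ put $A:=\sum_if_iA_i$. The Schwarz inequality gives
\begin{equation}\label{schwarz}
 \la A;B\ra^2=\bigl(\Re\la A\Omega,b\ra\bigr)^2
 \le\chi\,\la A\Omega,LA\Omega\ra
 =\frac\chi2\,\bigl\la[A,[H,A]]\bigr\ra .
\end{equation}
The term $W$ does not contribute to the double commutator. Let $A_Z$ be the
sum of those $f_iA_i$ for which $Y_i$ meets $Z$. There are at most $|Z|$ such
indices. The operator $A-A_Z$ commutes with both $h_Z$ and $A_Z$, whence
\[
 \bigl\|[A,[h_Z,A]]\bigr\|=\bigl\|[A_Z,[h_Z,A_Z]]\bigr\|
 \le4\|h_Z\|\,|Z|\sum_{i:\,Y_i\cap Z\ne\emptyset}f_i^2 .
\]
We sum over $Z$ and use \eqref{short} at each site of $Y_i$. Then
\eqref{schwarz} becomes
\[
 \Bigl(\sum_if_i\la A_i;B\ra\Bigr)^2\le2J\chi\sum_i|Y_i|f_i^2 .
\]
The choice $f_i=\la A_i;B\ra/|Y_i|$ proves the lemma.
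\end{proof}

For the next lemma we use the Lieb--Robinson bound in the following form
\cite{H2}; see also \cite{HK,NS}. Under Assumptions~\ref{ass}, if
$B\in\cA_X$, $A\in\cA_Y$ and $\dist(X,Y)\ge r\ge1$, then
\begin{equation}\label{LRbound}
 \bigl\|[\e^{\ii tH}B\e^{-\ii tH},A]\bigr\|
 \le2\|A\|\,\|B\|\,|X|\,\e^{-ar}\bigl(\e^{2J|t|}-1\bigr).
\end{equation}

We treat ground states and Gibbs states together. Each of them is diagonal in
some orthonormal eigenbasis of $H$, with eigenvalues $E_j$ and weights $p_j$,
and satisfies
\begin{equation}\label{passive}
 p_j\ge p_k\quad\text{whenever}\quad E_j<E_k .
\end{equation}
For $T>0$ and self-adjoint $A$, with matrix elements taken in this basis, set
\[
 w_A(T):=\sum_{j,k}m_{jk}(T)\,|\tilde A_{jk}|^2,\qquad
 m_{jk}(T):=\min(p_j,p_k)+\frac{|p_j-p_k|}{(1+T|E_j-E_k|)^2}.
\]
Since $m_{jk}\le p_j+p_k$, we have
\begin{equation}\label{trivial}
 w_A(T)\le2\la\tilde A^2\ra\le2\|A\|^2 .
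\end{equation}

\begin{lem}\label{lem:filter}
Let $H$ satisfy Assumptions~\ref{ass}, and let the state satisfy
\eqref{passive}. Let $A\in\cA_Y$ be self-adjoint with $\|A\|\le1$ and
$\dist(X,Y)\ge r\ge1$. Then, with $T=r/v$ and an absolute constant $C_0\ge1$,
\[
 |\la A;B\ra|\le C_0\sqrt{w_A(T)\,w_B(T)}+|X|\,\e^{-ar/2}.
\]
\end{lem}

\begin{proof}
Fix an even function $\zeta\in C_0^\infty((-1,1))$ with $0\le\zeta\le1$ and
$\zeta(0)=1$, and put
\[
 \Theta(y):=\frac2\pi\int_0^1\zeta(t)\,\frac{\sin(yt)}t\,dt .
\]
The function $\Theta$ is odd, and $\Theta'$ is a Schwartz function with
integral $2\zeta(0)=2$. Hence there is $C_0\ge1$ such that
\begin{equation}\label{tail}
 |1-\Theta(y)|\le C_0(1+y)^{-2}\qquad(y\ge0).
\end{equation}
Consider
\[
 \phi(t):=\bigl\la[\e^{\ii tH}B\e^{-\ii tH},A]\bigr\ra
 =\sum_{j,k}(p_j-p_k)\,\e^{\ii t(E_j-E_k)}\tilde B_{jk}\tilde A_{kj}.
\]
By \eqref{passive} and the oddness of $\Theta$,
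\begin{align*}
 R&:=\frac{\ii}{2\pi}\int_0^T\zeta(t/T)\,\frac{\phi(t)-\phi(-t)}t\,dt\\
  &\phantom{:}=\frac12\sum_{j,k}|p_j-p_k|\,
   \Theta\bigl(T|E_j-E_k|\bigr)\,\tilde B_{jk}\tilde A_{kj}.
\end{align*}
The function $(\e^{2Jt}-1)/t$ is increasing, and $2JT=ar/2$. Thus
\eqref{LRbound} yields
\[
 |R|\le\frac2\pi\,|X|\,\e^{-ar}\bigl(\e^{2JT}-1\bigr)\le|X|\,\e^{-ar/2}.
\]
On the other hand,
$\la A;B\ra=\frac12\sum_{j,k}(p_j+p_k)\tilde B_{jk}\tilde A_{kj}$, so that
\[
 \la A;B\ra-R=\sum_{j,k}\Bigl(\min(p_j,p_k)
 +\frac{|p_j-p_k|}2\bigl(1-\Theta(T|E_j-E_k|)\bigr)\Bigr)
 \tilde B_{jk}\tilde A_{kj}.
\]
By \eqref{tail}, the coefficient in large parentheses has modulus at most
$C_0\,m_{jk}(T)$. The Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Choose an eigenbasis containing $\Omega$. Since
$\la\Omega,\tilde B\Omega\ra=0$,
\begin{equation}\label{wground}
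 w_B(T)=2\int\frac{\mu(d\omega)}{(1+T\omega)^2}\le2u_{1/T}.
\end{equation}
Define $\eps_B(r):=4C_0^2\,\bbE\bigl(w_B(r/v)\bigr)$.
Lemma~\ref{lem:average} gives $\eps_B(r)\le56\,C_0^2\,Q(v/r)$. By
Lemma~\ref{lem:filter} and \eqref{trivial},
\begin{equation}\label{gammaw}
 \Gamma_B(r)^2\le4C_0^2\,w_B(r/v)+2|X|^2\e^{-ar},
\end{equation}
which implies \eqref{pointset}. To obtain \eqref{pair}, apply
Lemma~\ref{lem:filter} with $A=B'$ and use
$\sqrt{w_Bw_{B'}}\le w_B+w_{B'}$. Finally,
$\sum_{r\ge1}(1+r\omega/v)^{-2}\le v/\omega$. Hence \eqref{wground} gives
$\sum_rw_B(r/v)\le2v\chi$, and \eqref{radii} follows from
Lemma~\ref{lem:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
For each realization of the disorder, take the supremum over the $A_i$ in
Lemma~\ref{lem:bessel}, with $W=0$. This gives
$\sum_i\Gamma_B(Y_i)^2/|Y_i|\le2J\chi$. Now take expectations and apply
Lemma~\ref{lem:average}.
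\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temp}]
The free energy $F(s):=-\theta\log\Tr\e^{-(H'+sB)/\theta}$ is smooth and
concave, with $|F'|\le1$. By Duhamel's formula,
\[
 -F''(g)=\sum_{j,k}K_{jk}|\tilde B_{jk}|^2,\qquad
 K_{jk}:=\frac{p_j-p_k}{E_k-E_j},
\]
where $K_{jk}:=p_j/\theta$ if $E_j=E_k$. The mean value theorem gives
$\min(p_j,p_k)\le\theta K_{jk}$. Since $|p_j-p_k|=K_{jk}|E_j-E_k|$, it follows
that $m_{jk}(T)\le(\theta+1/T)K_{jk}$. Therefore
\[
 w_B(T)\le(\theta+1/T)\,\bigl(-F''(g)\bigr).
\]
By (D2), $\bbE(-F''(g)\mid H')\le\lambda^{-1}\int_\bbR(-F'')\,ds\le2/\lambda$.
Inequality \eqref{gammaw} holds in the Gibbs state as well, and the theorem
follows.
\end{proof}

\appendix
\section{Appendix}

We show here that the rate in Theorem~\ref{thm:decay} is attained. The example
consists of two spins attached weakly to the ends of an $XX$ chain. Write
$\sigma^\pm=(\sigma^1\pm\ii\sigma^2)/2$ and $n_x=\sigma_x^+\sigma_x^-$.

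\begin{prop}[Optimality]\label{prop:sharp}
Let $g$ be any random variable with values in $[-1,1]$, and let $r\ge3$ be
odd. On $\Lambda=\{0,\dots,r\}$ consider
\[
 H=\sum_{j=1}^rt_j\bigl(\sigma_{j-1}^+\sigma_j^-
   +\sigma_{j-1}^-\sigma_j^+\bigr)+(g-g_0)\,n_0,
\]
where $t_1=t_r=\kappa:=(50r)^{-1/2}$ and $t_j=1$ otherwise. The ground state is
unique, and $g_0\in[-1,1]$ can be chosen such that
\[
 \bbE\bigl(\Gamma_{n_0}(r)^2\bigr)\ge10^{-4}\,Q_g(1/r).
\]
Assumptions~\ref{ass} hold with $a=1$ and an absolute constant $J$.
\end{prop}

\begin{proof}
The last statement is clear. Put $s=g-g_0$. By the Jordan--Wigner
transformation, $H$ is the second quantization of the Jacobi matrix $h$ with
off-diagonal entries $t_j$ and diagonal $(s,0,\dots,0)$. A Jacobi matrix of odd
size with zero diagonal is singular. Hence $\det h$ does not depend on $s$,
and it equals $\pm(t_1t_3\cdots t_r)^2\ne0$. The ground state is therefore
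unique. It fills the range of the real projection $P$ onto the negative
spectral subspace of $h$, and Wick's rule gives
\[
 \la n_r;n_0\ra=-P(0,r)^2 .
\]

Let $e_0,\dots,e_r$ be the standard basis, let $\eta=(-1)^{(r-1)/2}$, and put
\[
 \psi:=e_0+\kappa\sum_{k=1}^{(r-1)/2}(-1)^ke_{2k},\qquad
 \psi':=e_r+\kappa\sum_{k=1}^{(r-1)/2}(-1)^ke_{r-2k}.
\]
Then $\|\psi-e_0\|=\|\psi'-e_r\|\le1/10$. A direct computation gives
$h\psi=\eta\kappa^2e_r+se_0$ and $h\psi'=\eta\kappa^2e_0$, that is,
\[
 \kappa^2h^{-1}e_0=\eta\psi',\qquad
 \kappa^2h^{-1}e_r=\eta\psi-s\kappa^{-2}\psi' .
\]
Suppose that $|s|\le\kappa^2/10$, and let
$e_\pm:=(e_0\pm\eta e_r)/\sqrt2$. We obtain
\[
 \bigl\|(\kappa^2h^{-1}\mp1)e_\pm\bigr\|
 \le\frac1{\sqrt2}\Bigl(\frac1{10}+\frac1{10}+\frac{11}{100}\Bigr)\le\frac14 .
\]
On the range of $P$ one has $\kappa^2h^{-1}-1\le-1$, and on its orthogonal
complement $\kappa^2h^{-1}+1\ge1$. Consequently $\|Pe_+\|\le1/4$ and
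$\|(1-P)e_-\|\le1/4$, so that
\[
 2|P(0,r)|=\bigl|\la e_+,Pe_+\ra-\la e_-,Pe_-\ra\bigr|\ge\frac78 .
\]
Thus $\Gamma_{n_0}(r)\ge(7/16)^2>1/6$ whenever $g$ lies in the closed interval
of length $1/(250r)$ centered at $g_0$. An interval of length $1/r$ is covered
by $250$ intervals of this length. We can therefore choose $g_0\in[-1,1]$ such
that this event has probability at least $Q_g(1/r)/251$. Since
$36\cdot251<10^4$, the proposition follows.
\end{proof}

\end{document}
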